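\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ald}{{\dot\alpha}}
\newcommand{\la}{\lambda}
\newcommand{\lb}{\bar\lambda}
\newcommand{\rb}{\bar\rho}
\newcommand{\qb}{\bar q}
\newcommand{\ab}[1]{\langle #1\rangle}
\newcommand{\av}[1]{\Big\langle\!\!\Big\langle #1\Big\rangle\!\!\Big\rangle}
\newcommand{\dl}{d\!\log}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\PT}{\mathrm{PT}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cY}{{\cal Y}}

\title{\bf A closed formula for tree form-factors of all helicities
in (supersymmetric) Yang--Mills theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The nonchiral perturbiner of $N=3$ ($N=4$) supersymmetric Yang--Mills
theory, which generates the tree form-factors with arbitrary external
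states, is obtained in closed form. Selivanov reduced its construction to a
problem about polynomials on $CP^1\times CP^1$ and left the general case of
that problem open. We prove that, for any number of particles, the solution
is a Parke--Taylor factor summed over the solutions of four-dimensional
scattering equations with two additional singular points, see
Eqs.~(\ref{se}), (\ref{main}). A sum over the same solutions gives the
superconnection in the light-cone gauge, Eq.~(\ref{conn}). In particular, we
obtain the gluon currents and the multi-soft gluon factors of
non-supersymmetric Yang--Mills theory for all helicities. The formulae
involve no recursion, no sum over diagrams and no limit.
\end{abstract}

\section{Introduction}

Tree amplitudes of Yang--Mills theory are far simpler than the Feynman
diagrams which define them. The first evidence was the Parke--Taylor formula
\cite{PT}. Closed expressions now exist for all multiplicities and
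helicities, both as explicit sums \cite{DH} and as sums over solutions of the
scattering equations \cite{RSV,CHY,GLM}. Less is known when one leg is taken
off the mass shell. The resulting form-factors of the gauge field, or currents
\cite{BG}, are the expansion coefficients of a classical solution. To find
them in closed form is therefore to solve the field equations.

The solution in question is the {\it perturbiner} of Rosly and Selivanov
\cite{RS}; see \cite{review} for a recent review. One starts from a sum of
plane waves, each multiplied by its own symbol $e_a$ with $e_a^2=0$, and
completes it to a solution of the nonlinear equations which is polynomial in
the waves. The coefficient of $e_1\cdots e_L$ is the $L$-particle form-factor.
When all helicities are equal, the solution is self-dual and the twistor
construction gives it explicitly \cite{RS}.

Selivanov \cite{S} applied the twistor description of the full equations
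\cite{W,IYG} to the perturbiner of the $N=3$ theory. The one-particle states
form two $N=3$ multiplets. He solved the chiral case, in which only one of
them is present. For the nonchiral case he derived three conditions on a
family of polynomials on $CP^1\times CP^1$, Eqs.~(\ref{c1})--(\ref{c3}) below,
and proposed an iteration for them. He also wrote a determinant which
satisfies two of the conditions, but whose entries remained undetermined.

Later work has come close to this problem from several sides. Superfield
perturbiners can be constructed recursively \cite{MS}, and gluon currents can
be expanded as sums over graphs together with gauge terms \cite{WD}. The
off-shell extension of the scattering equations studied in \cite{Lam} has to
be supplemented by a term computed from the Lagrangian. Formulae supported on
scattering equations have been given for form-factors of certain gauge
invariant local operators \cite{FF} and of infinite null Wilson lines
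\cite{BO}. In the latter case the total momentum is orthogonal to the line,
which in our setting corresponds to a residue of the function to be found.
Multi-soft gluon factors can be computed from the currents \cite{BG2,LLZ} or
from MHV diagrams \cite{Geo,Z}. The closest earlier result known to us is that
of Zlotnikov \cite{Z}. It expresses the $L$-gluon soft factor as the leading
term of a sum of $L+1$ scattering equation integrals, the soft limit being
taken after the integrals are evaluated.

In this paper we solve Selivanov's problem completely. For each assignment of
the particles to the two multiplets there is one system of algebraic
equations, independent of the color ordering. His polynomials, and all
components of the superconnection, are exact sums over its solutions. The
system is that of the four-dimensional ambitwistor string \cite{GLM}, modified
so that the momentum one-form has two double poles. One of them carries the
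point of $CP^1\times CP^1$ and the other the direction of the light-cone gauge.
The system depends on the normalization of the corresponding spinors, and it
is part of the result that the sum does not.

Several tools are borrowed. The link variables come from \cite{link}. The
interpretation of such sums as push-forwards of logarithmic forms comes from
\cite{ABHY,HZ}, and the compatibility of push-forwards with residues is the
basis of polar homology \cite{KR}. No formula for on-shell amplitudes is
assumed. The separate terms of our sums are algebraic functions of the
momenta, and only the total is rational. We make no claim of numerical
efficiency.

Section 2 recalls the field equations and Selivanov's problem. Section 3
introduces the scattering equations and works out the chiral and the
two-particle cases. Section 4 proves the formula in general. Section 5 derives
the form-factors of the connection and fixes the entries of the determinant.

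\section{$N=3$ perturbiner and its twistor description}

The momentum of particle $a$ is $k_a=\la_a\lb_a$, with independent complex
spinors. We write $\ab{ab}=\la_a^\alpha\la_{b\alpha}$ and
$[ab]=\lb_a^\ald\lb_{b\ald}$, and normalize the scalar product by
$k_a\cdot k_b=\ab{ab}[ab]$. For a set or word $B$ of labels,
$k_B=\sum_{a\in B}k_a$. Momenta are generic unless stated otherwise. The
auxiliary spinors $\rho,\rb$ are homogeneous coordinates on
$CP^1\times CP^1$, and $q,\qb$ are fixed nonzero reference spinors. Put
\[
n=\rho\rb,\qquad m=q\qb .
\]

On superspace with coordinates $x^{\alpha\ald}$, $\theta^{\alpha s}$,
$\bar\theta^\ald_s$, $s=1,2,3$, define
\[
D_s=\rho^\alpha\Big(\frac{\partial}{\partial\theta^{\alpha s}}
 +\tfrac12\bar\theta^\ald_s\partial_{\alpha\ald}\Big),\quad
\bar D^s=\rb^\ald\Big(\frac{\partial}{\partial\bar\theta^\ald_s}
 +\tfrac12\theta^{\alpha s}\partial_{\alpha\ald}\Big),\quad
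\partial=\rho^\alpha\rb^\ald\partial_{\alpha\ald}.
\]
Let $A_s=\rho^\alpha A_{\alpha s}$, $\bar A^s=\rb^\ald\bar A^s_\ald$ and
$A=\rho^\alpha\rb^\ald A_{\alpha\ald}$. The field equations are equivalent
\cite{W,HHLS} to the requirement that, for all $\rho,\rb$,
\begin{gather}
\{D_s+A_s,D_t+A_t\}=0,\qquad \{\bar D^s+\bar A^s,\bar D^t+\bar A^t\}=0,
\nonumber\\
\{D_s+A_s,\bar D^t+\bar A^t\}=\delta_s^t(\partial+A).\label{eom}
\end{gather}

Following \cite{S}, attach to particle $a$ odd parameters $\chi_{as}$, an odd
symbol $\beta_a$, a color generator $T_a$, and
\[
S_a=e_a\exp\big(k_{a\alpha\ald}(x^{\alpha\ald}
 +\tfrac12\theta^{\alpha s}\bar\theta_s^\ald)
 +\theta^{\alpha s}\la_{a\alpha}\chi_{as}\big),\qquad
\eta_{as}=\chi_{as}+\bar\theta_s^\ald\lb_{a\ald}.
\]
The $T_a$ are taken to generate a free associative algebra. For a word
$w=(1\ldots L)$ without repeated letters put
$\hat S_w=S_1\cdots S_L\,T_1\cdots T_L$. On an expression $f(\eta)\hat S_w$,
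each of the operators $X=D_s,\bar D^s,\partial$ acts through $f$ as
$\sum_{a\in w}X_a$, where, respectively,
\begin{equation}\label{Xa}
X_a=\ab{\rho a}\eta_{as},\qquad
X_a=[\rb a]\frac{\partial}{\partial\eta_{as}},\qquad
X_a=n\cdot k_a .
\end{equation}

One looks for the solution in the form
\begin{equation}\label{lax}
A_s=g^{-1}D_sg,\quad \bar A^s=g^{-1}\bar D^sg,\quad A=g^{-1}\partial g,
\qquad g=1+\sum_w g_w\hat S_w .
\end{equation}
The plane waves correspond to
\begin{equation}\label{one}
g_a=\frac{\ab{\rho q}}{\ab{\rho a}\ab{aq}}
 +\frac{[\rb\qb]}{[\rb a][a\qb]}\,\eta_a^3\beta_a,\qquad
\eta_a^3=\eta_{a1}\eta_{a2}\eta_{a3}.
\end{equation}
The two terms describe the two $N=3$ multiplets. The positive helicity gluon
is the coefficient of $1$ in the expansion in $\chi_a,\beta_a$, and the
negative helicity gluon is the coefficient of $\chi_a^3\beta_a$.

Let $C_B$ be the curve $n\cdot k_B=0$ in $CP^1\times CP^1$, and write
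\begin{equation}\label{PN}
g_w=\frac{P_w}{N_w},\qquad
N_w=(n\cdot k_1)(n\cdot k_{12})\cdots(n\cdot k_{1\ldots L}).
\end{equation}
The problem posed in Section 5 of \cite{S} is to find even polynomials $P_w$
of bidegree $(L,L)$ in $(\rho,\rb)$ such that\footnote{We use the same
reference spinors for all particles and write $\beta_a$ on the right.
Eq.~(\ref{c3}) is taken from the formula for $g_a$ in \cite{S}. In the formula
for $P_a$ printed there, $\qb$ in the first term should read $\lb_a$.}
\begin{align}
&\sum_{a\in w}\ab{\rho a}\eta_{as}\,P_w=0,\quad
 \sum_{a\in w}[\rb a]\frac{\partial P_w}{\partial\eta_{as}}=0
 &&\text{on }C_w,\label{c1}\\
&P_{w'w''}=P_{w'}P_{w''}&&\text{on }C_{w'},\label{c2}\\
&P_a=(n\cdot k_a)\,g_a .\label{c3}
\end{align}
Since $N_{w'w''}=N_{w'}N_{w''}$ up to a factor equal to $1$ on $C_{w'}$,
Eq.~(\ref{c2}) says that $g_{w'w''}-g_{w'}g_{w''}$ has no pole on $C_{w'}$.

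The next two lemmas are implicit in \cite{S}. We prove them because we need
their precise form.

\begin{lemma}\label{suff}
If Eqs.~(\ref{c1})--(\ref{c3}) hold, then Eq.~(\ref{lax}) defines a solution
of Eqs.~(\ref{eom}).
\end{lemma}

\begin{proof}
We must show that the fields (\ref{lax}) are polynomial in $\rho,\rb$. Their
poles can lie only on the curves $C_B$, which have no common components. Fix
$B$, and let $G$ be the sum of $g_w\hat S_w$ over all orderings $w$ of $B$. By
Eq.~(\ref{c2}) and nilpotency, $h=(1-G)g$ has no pole on $C_B$. Neither has
$h^{-1}$, because $h-1$ is nilpotent. Also $G^2=G\,XG=0$, so that $g=(1+G)h$
and
\[
g^{-1}Xg=h^{-1}(XG)h+h^{-1}Xh .
\]
Now $XG$ has no pole on $C_B$. For $X=D_s,\bar D^s$ this is Eq.~(\ref{c1}),
and $X=\partial$ multiplies $G$ by $n\cdot k_B$. Thus $A_s,\bar A^s,A$ are
holomorphic of bidegrees $(1,0),(0,1),(1,1)$. Eqs.~(\ref{eom}) follow from the
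algebra of $D_s,\bar D^s,\partial$ by conjugation with $g$.
\end{proof}

\begin{lemma}\label{uniq}
Let $K^2\ne0$ and $m\cdot K\ne0$. A solution of the linearized
Eqs.~(\ref{eom}) which has $x$-dependence $e^{K\cdot x}$ and obeys
$q^\alpha\qb^\ald A_{\alpha\ald}=0$ is zero.
\end{lemma}

\begin{proof}
Apply $D_s$ to $A=D_t\bar A^t+\bar D^tA_t$, with $t\ne s$ and no summation.
The other linearized equations give $D_sA=(n\cdot K)A_s$. Similarly
$\bar D^sA=(n\cdot K)\bar A^s$. Hence $A$ is annihilated by all $D_s,\bar D^s$
on the conic $n\cdot K=0$. This conic is parametrized by $\rho$, with $\rb$
linear in $\rho$, so on it $A$ is a quadratic form in $\rho$.

Write $D_s=\rho^\alpha D_{\alpha s}$ and $\bar D^s=\rb^\ald\bar D^s_\ald$.
Since $K^2\neq0$, the twelve operators $D_{\alpha s},\bar D^s_\ald$ generate a
nondegenerate Clifford algebra. The superfields therefore form a Fock space
$\Lambda[D_{\alpha s}]\otimes V$, where $V$ is the common kernel of the
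$\bar D^s_\ald$. Complete $\rho$ to a basis $\rho,p$. On the conic, $\bar D^s$
is a nonzero multiple of the derivative with respect to
$p^\alpha D_{\alpha s}$. So the common kernel of the $D_s$ and $\bar D^s$ is
$D_1D_2D_3V$, and $A=D_1D_2D_3\,v(\rho)$. Taking components, we see that both
$(\rho^1)^3v$ and $(\rho^2)^3v$ are quadratic forms in $\rho$, which forces
$v=0$.

Thus $A$ vanishes on the conic, and is $n\cdot K$ times a superfield
independent of $\rho,\rb$. Setting $n=m$ shows that this superfield is zero.
Then $A=0$, and so $A_s=\bar A^s=0$.
\end{proof}

By induction on the number of particles, Lemma \ref{uniq} shows that the
perturbiner in the light-cone gauge $q^\alpha\qb^\ald A_{\alpha\ald}=0$ is
unique. This gauge holds if $g=1$ at $(\rho,\rb)=(q,\qb)$. Any solution of
Eqs.~(\ref{c1})--(\ref{c3}) can be normalized in this way by multiplying $g$
from the right by a factor independent of $\rho,\rb$. Since $\partial g=gA$
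determines $g$, it is enough to find one normalized solution.

\section{Scattering equations; chiral and two-particle cases}

Let $H\subset\{1,\ldots,L\}$ be the set of particles belonging to the second
multiplet. From now on the index $j$ runs over $H$ and $i$ over its
complement. Introduce $2L$ unknowns $u_a,\sigma_a$, all nonzero and with
distinct $\sigma_a$, and two spinor functions
\[
\la(\sigma)=q+\frac\rho\sigma+\sum_j\frac{u_j\la_j}{\sigma-\sigma_j},\qquad
\lb(\sigma)=\qb+\frac\rb\sigma+\sum_i\frac{u_i\lb_i}{\sigma-\sigma_i}.
\]
Our scattering equations are the $2L$ equations
\begin{equation}\label{se}
u_i\,\la(\sigma_i)=\la_i,\qquad u_j\,\lb(\sigma_j)=\lb_j .
\end{equation}
They impose no condition on the total momentum, and there is no residual
symmetry to be fixed. With
\[
v_a=\frac{u_a}{\sigma_a},\qquad c_{ij}=\frac{u_iu_j}{\sigma_i-\sigma_j},
\]
they read
\begin{equation}\label{link}
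\la_i=u_iq+v_i\rho+\sum_jc_{ij}\la_j,\qquad
\lb_j=u_j\qb+v_j\rb-\sum_ic_{ij}\lb_i .
\end{equation}

Let $J$ be the Jacobian of the left-hand sides of Eqs.~(\ref{se}), listed in
the order $1,\ldots,L$, with respect to $(u_1,\sigma_1,\ldots,u_L,\sigma_L)$.
The area forms $d^2\la$ and $d^2\lb$ are normalized by the brackets. If all
$\la_j$ and $\lb_i$ are set to zero in $\la(\sigma)$ and $\lb(\sigma)$, then $J$
becomes a product of the factors $u_i\ab{\rho q}/\sigma_i^2$ and
$u_j[\rb\qb]/\sigma_j^2$. So $J$ is not identically zero, and for generic data
the solutions are finite in number and nondegenerate.

Define the even Grassmann factor
\[
\Theta=\prod_j\zeta_{j1}\zeta_{j2}\zeta_{j3}\,\beta_j,\qquad
\zeta_{js}=\eta_{js}+\sum_ic_{ij}\eta_{is},
\]
and, for a rational function $\phi$ of the $\sigma_a$,
\begin{equation}\label{avg}
\av{\phi}=\sum_H\ \sum_{\text{solutions of (\ref{se})}}
 \frac{\phi\;\Theta}{J\,u_1\cdots u_L}.
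\end{equation}
Different sets $H$ multiply different monomials in the $\beta_a$. Notice that
(\ref{avg}) does not depend on the order of the particles. Finally put
$z_1=\sigma_1$ and $z_a=\sigma_a-\sigma_{a-1}$. The formula to be proved is
\begin{equation}\label{main}
\boxed{\ g_{1\ldots L}=\av{\frac1{z_1z_2\cdots z_L}}\ }
\end{equation}
We first evaluate it in two cases.

Suppose that $H$ is empty. Eqs.~(\ref{link}) have the single solution
$u_a=\ab{\rho a}/\ab{\rho q}$, $v_a=\ab{aq}/\ab{\rho q}$. Then
\[
J\prod_au_a=\prod_a\frac{\ab{aq}^2}{\ab{\rho q}},\qquad
z_1=\frac{\ab{\rho1}}{\ab{1q}},\qquad
z_a=\frac{\ab{\rho q}\ab{a-1,a}}{\ab{a-1,q}\ab{aq}}\quad(a>1),
\]
and the contribution to (\ref{main}) is
\[
\frac{\ab{\rho q}}{\ab{\rho1}\ab{12}\cdots\ab{L-1,L}\ab{Lq}} .
\]
This is the chiral solution of \cite{RS,S}. For $L=1$ and $H=\{1\}$ the same
computation gives the second term of (\ref{one}). Thus Eq.~(\ref{c3}) holds.

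Now take $L=2$ and $H=\{2\}$. Eqs.~(\ref{link}) express $u_1,v_1,u_2,v_2$ as
linear functions of $c=c_{12}$. The definition of $c$ becomes the quartic
equation
\[
F(c)=c\,(u_1v_2-u_2v_1)-u_1v_1u_2v_2=0 .
\]
The Jacobian of (\ref{link}) with respect to $(v_1,u_1,v_2,u_2)$ is
$(n\cdot m)F'(c)/(u_1v_2-u_2v_1)$. Using
$\dl u\wedge\dl\sigma=\dl v\wedge\dl u$, we find the contribution
\[
-\sum_{F(c)=0}\Res\frac{\Theta\,dc}{(n\cdot m)\,u_1v_2\,F(c)} .
\]
Since $\Theta$ is cubic in $c$, there is no residue at infinity. The remaining
residues, at $u_1=0$ and $v_2=0$, give
\begin{equation}\label{two}
\frac1{\langle\rho|k_{12}|\qb]}\left(
\frac{[\rb\qb]\,\big(\ab{\rho1}\eta_1+\ab{\rho2}\eta_2\big)^3}
     {\ab{\rho1}\ab{12}\;n\cdot k_{12}}
+\frac{\ab{\rho q}\,\big([1\qb]\eta_2-[2\qb]\eta_1\big)^3}
     {[12][2\qb]\;m\cdot k_{12}}\right)\beta_2,
\end{equation}
where $\langle\rho|k_{12}|\qb]=\ab{\rho1}[1\qb]+\ab{\rho2}[2\qb]$. The gluon
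component of (\ref{two}) is, up to sign conventions, the known double soft
factor for opposite helicities \cite{double}. The roots of $F$ change when
$\rho$ or $\rb$ is rescaled, but (\ref{two}) does not.

\section{Nonchiral perturbiner with any number of particles}

\begin{theorem}\label{T1}
Let $g_w$ be defined by Eq.~(\ref{main}). Then $P_w=N_wg_w$ is a polynomial of
bidegree $(L,L)$ in $(\rho,\rb)$. These polynomials satisfy
Eqs.~(\ref{c1})--(\ref{c3}) and vanish at $(\rho,\rb)=(q,\qb)$. Hence
Eqs.~(\ref{lax}), (\ref{main}) give the nonchiral perturbiner in the
light-cone gauge.
\end{theorem}

We shall write $g_w$ as the push-forward of a differential form and determine
all its poles. By a divisor of a variety we mean a prime divisor on some
normal birational model. If $\nu$ is the order of vanishing on it, we write
$|f|=e^{-\nu(f)}$, so that $|f+f'|\le\max(|f|,|f'|)$. We call $f$ {\it small}
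if $|f|<1$. Two standard facts will be used.

\medskip\noindent
{\bf (A)} {\it Let $\pi:\cX\to\cY$ be a dominant rational map of irreducible
varieties of equal dimension, $\omega$ a rational top form on $\cX$, and
$\pi_*\omega$ its sum over the branches of $\pi^{-1}$. Suppose that $\omega$
has at most simple poles on the divisors $\Delta$ lying over a divisor $E$ of
$\cY$. Then $\pi_*\omega$ has at most a simple pole on $E$, and
$\Res_E\pi_*\omega=\sum_\Delta\pi_*\Res_\Delta\omega$.}

Indeed, replace $\cX$ by the normalization of $\cY$ in the function field of
$\cX$. Near a general point of $\Delta$ the map is $(t,y)\mapsto(\tau=t^e,y)$.
The sum over branches sends $t^l\,dt/t$ to $\tau^{l/e}d\tau/\tau$ if $e$
divides $l$, and to zero otherwise.

\medskip\noindent
{\bf (B)} {\it A top form $\bigwedge_l\dl y_l$ has at most a simple pole on any
divisor $\Delta$. Suppose that it has a pole and that the $y_l$ freely generate
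the function field. Then not all $|y_l|$ equal $1$, and $\Delta$ is monomial,
meaning that the norm of a polynomial in the $y_l$ is the largest norm of its
terms.}

Indeed, if all $|y_l|=1$ the form is regular. Otherwise a unimodular monomial
substitution makes $\nu(y_1)>0$ and $\nu(y_l)=0$ for $l>1$. The pole is then at
most simple, with residue $\nu(y_1)\bigwedge_{l>1}\dl(y_l|_\Delta)$. If this is
nonzero, the $y_l|_\Delta$ with $l>1$ are algebraically independent. Every
nonzero polynomial in these $y_l$ then has norm $1$, and the assertion follows.

\medskip\noindent
{\it The form.} Fix $H$; in this section $g_w$ and $P_w$ stand for its
contribution. Choose bases $q,p$ and $\qb,\bar p$, and write
$\rho=\rho_1q+\rho_2p$, $\rb=\rb_1\qb+\rb_2\bar p$. Put
\[
\varpi=\dl\rho_1\wedge\dl\rho_2\wedge\dl\rb_1\wedge\dl\rb_2 .
\]
Let $\cY$ have coordinates $\rho,\rb$ and all $\la_a,\lb_a$. Let $\cX$ have
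coordinates $\rho,\rb$, all $u_a,z_a$, and $\la_j,\lb_i$. Eqs.~(\ref{link})
define a map $\pi:\cX\to\cY$, which is dominant because $J\not\equiv0$. Define
\begin{align*}
\omega&=\bigwedge_a(\dl u_a\wedge\dl z_a)\wedge\bigwedge_jd^2\la_j\wedge
 \bigwedge_id^2\lb_i\wedge\varpi,\\
\Omega&=\bigwedge_a(d^2\la_a\wedge d^2\lb_a)\wedge\varpi .
\end{align*}
Eq.~(\ref{main}) says that
\begin{equation}\label{push}
\pi_*(\Theta\,\omega)=g_w\,\Omega .
\end{equation}
In particular, $g_w$ is rational.

We study $g_w$ as a function of $\rho,\rb$ at generic momenta. Thus we only
consider divisors $E$ of $\cY$ on which every nonzero rational function of the
$\la_a,\lb_a$ has norm $1$. This applies to $m\cdot k_B$ for $B$ nonempty, and
to $k_B^2$ for $|B|\ge2$. Two kinds of $E$ are needed. {\it Interior} divisors
are hypersurfaces meeting the torus $\rho_1\rho_2\rb_1\rb_2\neq0$.
{\it Toric} divisors are given by assigning a primitive vector of integer
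weights to $(\rho_1,\rho_2,\rb_1,\rb_2)$. The form $\Omega$ has a simple pole
on every toric divisor. Below, $\Delta$ is a divisor of $\cX$ lying over such
an $E$.

\begin{lemma}\label{order}
The form $\Theta\omega$ has at most a simple pole on $\Delta$. If it has a
pole, then $\omega$ has one too, $\Delta$ is monomial in the coordinates of
$\cX$, and all $|c_{ij}|\le1$. If in addition $|\rho_1|=|\rb_1|=1$, then all
$|u_a|\le1$ and $|v_a|\le1$.
\end{lemma}

\begin{proof}
Let $M$ be a minor of the matrix $(c_{ij})$, with rows $I$ and columns $I'$.
The empty minor is $1$. In $\omega$, replace the $d^2\la_j$ with $j\in I'$ by
the $d^2\la_i$ with $i\in I$. Replace also the $d^2\lb_i$ with $i\in I$ by the
$d^2\lb_j$ with $j\in I'$. The form already contains the differentials of all
$u_a,\sigma_a,\rho,\rb$. So, by Eqs.~(\ref{link}), each of the two replacements
multiplies it by $M^2$. Components of the spinors $\la_a,\lb_a$ have norm $1$.
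Hence $M^4\omega$ is a function of norm $1$ times a wedge product of $\dl$'s.
By (B), it has at most a simple pole.

The coefficient $f$ of a Grassmann monomial in $\Theta$ is, up to sign, a
product of {\it three} minors. Let $M$ be a minor of largest norm. If $|M|>1$,
then $f/M^4$ is small, and $f\omega=(f/M^4)\,M^4\omega$ has no pole. Otherwise
all $|c_{ij}|\le1$ and $|f|\le1$. Then $f\omega$ has at most a simple pole, and
has one only if $\omega$ does. In that case $\Delta$ is monomial by (B).

For the last assertion, the component of $\la_i-\sum_jc_{ij}\la_j$ along $q$
has norm at most $1$ and equals $v_i(\sigma_i+\rho_1)$. Since $\Delta$ is
monomial and $\sigma_i=z_1+\cdots+z_i$, we have
$|\sigma_i+\rho_1|=\max(|\sigma_i|,1)$. This bounds both $v_i$ and
$u_i=v_i\sigma_i$. The argument for $j$ is the same.
\end{proof}

For $1\le r\le L$ introduce new coordinates on $\cX$ by
\begin{equation}\label{blow}
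z_1=\epsilon,\qquad z_a=\epsilon^2\hat z_a\ \ (1<a\le r),\qquad
u_a=\epsilon\hat u_a\ \ (a\le r),
\end{equation}
leaving the others unchanged. Let $\Delta_r$ be the divisor $\epsilon=0$.

\begin{lemma}\label{where}
Let $E$ be interior, and let $\Theta\omega$ have a pole on $\Delta$. Then, for
some $r$, $\Delta=\Delta_r$ and $n\cdot k_{1\ldots r}$ vanishes on $E$.
\end{lemma}

\begin{proof}
By Eqs.~(\ref{se}), the product $\la(\sigma)\lb(\sigma)$ has residue $k_a$ at
$\sigma_a$. Therefore
\[
\la(\sigma)\lb(\sigma)=m+\frac R\sigma+\frac n{\sigma^2}
 +\sum_a\frac{k_a}{\sigma-\sigma_a},\qquad
R=\rho\Big(\qb-\sum_iv_i\lb_i\Big)+\Big(q-\sum_jv_j\la_j\Big)\rb .
\]
By Lemma \ref{order}, the components of $R$ have norm at most $1$. The vector
$\la(\sigma)\lb(\sigma)$ is null, and the residue of its square at $\sigma_b$
gives
\begin{equation}\label{s1}
k_b\cdot m+\frac{k_b\cdot R}{\sigma_b}+\frac{k_b\cdot n}{\sigma_b^2}
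 +\sum_{d\ne b}\frac{k_b\cdot k_d}{\sigma_b-\sigma_d}=0 .
\end{equation}
Multiplying by $\sigma_b^2$ and putting $\tau_b=1/\sigma_b$, we also have
\begin{equation}\label{s2}
k_b\cdot n+\frac{k_b\cdot(R+k_w)}{\tau_b}+\frac{k_b\cdot m}{\tau_b^2}
 -\sum_{d\ne b}\frac{k_b\cdot k_d}{\tau_b-\tau_d}=0 .
\end{equation}

(i) {\it All $|\sigma_a|\le1$.} Suppose $|\sigma_a|>1$, and sum (\ref{s1}) over
$B=\{b:|\sigma_b-\sigma_a|\le1\}$. The terms with $b,d\in B$ cancel in pairs,
and all other terms except $k_b\cdot m$ are small. Hence $m\cdot k_B$ is small,
which is impossible.

(ii) {\it If $|\sigma_a|=1$, then $|\sigma_b-\sigma_a|=1$ for all $b\ne a$.}
Otherwise $B=\{b:|\sigma_b-\sigma_a|<1\}$ has at least two elements. Multiply
(\ref{s1}) by $\sigma_b-\sigma_a$ and sum over $b\in B$. Each pair $b,d\in B$
contributes $k_b\cdot k_d$, and the rest is small. Hence $k_B^2$ is small,
which is impossible.

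(iii) Let $U=\{a:|\sigma_a|<1\}$. {\it If $U$ is nonempty, then $n\cdot k_U$
vanishes on $E$, and $|\tau_a-\tau_b|=1$ for distinct $a,b\in U$.} For
$a\in U$, sum (\ref{s2}) over $B=\{b:|\tau_b-\tau_a|\le1\}\subset U$. As in
(i), $n\cdot k_B$ is small, so it vanishes on $E$. At generic momenta the
polynomials $n\cdot k_B$ for different $B$ are coprime. Hence $B$ is the same
for all $a\in U$, and $B=U$. The argument of (ii), applied to (\ref{s2}),
excludes $|\tau_a-\tau_b|<1$.

Since $\Delta$ is monomial, $|\sigma_a|=\max(|z_1|,\ldots,|z_a|)$. Thus
$U=\{1,\ldots,r\}$ for some $r\ge0$. By (iii), all $\sigma_a$ with $a\le r$
have a common norm $\delta<1$, and $|\sigma_a-\sigma_b|=\delta^2$ for distinct
$a,b\le r$. By (ii), all other differences have norm $1$.

It remains to find $|u_a|$. From $|v_a|\le1$ we have $|u_a|\le|\sigma_a|$. It
follows that every term of $\la(\sigma_i)$ has norm at most $1/|\sigma_i|$. The
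equation $u_i\la(\sigma_i)=\la_i$ then gives $|u_i|\ge|\sigma_i|$, and the same
holds for $j$. So $|u_a|=|\sigma_a|$ for all $a$.

If $r=0$, all coordinates of $\cX$ have norm $1$ and $\omega$ has no pole. If
$r>0$, the norms just found are those of (\ref{blow}) with $|\epsilon|=\delta$.
A monomial divisor is determined by these norms, so $\Delta=\Delta_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
{\it Polynomiality.} By (A), Eq.~(\ref{push}) and Lemmas \ref{order} and
\ref{where}, the poles of $g_w$ on the torus are simple and lie on $N_w=0$. So
$P_w$ is a Laurent polynomial in $\rho_1,\rho_2,\rb_1,\rb_2$.

On a toric divisor, $g_w\Omega$ has at most a simple pole, while $\Omega$ has
exactly a simple pole. Therefore $\nu(P_w)\ge\nu(N_w)$. The weights
$\pm(1,1,0,0)$ and $\pm(0,0,1,1)$ show that $P_w$ is homogeneous of bidegree
$(L,L)$. The four unit weight vectors show that it contains no negative powers.

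{\it Normalization.} Let $E$ be the toric divisor with weights $(0,1,0,1)$. On
it $\ab{\rho q}$ and $[\rb\qb]$ are small. In $k_w=\sum_a\la_a\lb_a$ the terms
with $c_{ij}$ cancel by Eqs.~(\ref{link}), and so
\[
m\cdot k_w=\ab{q\rho}\sum_iv_i[\qb i]+[\qb\rb]\sum_jv_j\ab{qj}.
\]
If $\Theta\omega$ had a pole on some $\Delta$ over $E$, Lemma \ref{order} would
make $m\cdot k_w$ small, which is impossible. Thus $g_w\Omega$ has no pole on
$E$, and $g_w$ is small. Since $|N_w|=1$ on $E$, this means that
$P_w(q,\qb)=0$.

{\it Eq.~(\ref{c2}).} Let $w'=(1\ldots r)$ and $w''=(r+1\ldots L)$. We restrict
everything to $\Delta_r$. For $a\le r$ we have $u_a=0$ and $v_a=\hat u_a$
there. The links $c_{ij}$ between $w'$ and $w''$ vanish. For $i,j\le r$,
\[
c_{ij}=\frac{\hat u_i\hat u_j}{\hat\sigma_i-\hat\sigma_j},\qquad
\hat\sigma_1=0,\quad\hat\sigma_a=\hat z_2+\cdots+\hat z_a .
\]
Eqs.~(\ref{link}) for the particles of $w'$ become
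\begin{equation}\label{bdry}
\la_i=\hat u_i\rho+\sum_{j\le r}c_{ij}\la_j,\qquad
\lb_j=\hat u_j\rb-\sum_{i\le r}c_{ij}\lb_i .
\end{equation}
For $a>r$ we have $\sigma_a=z_{r+1}+\cdots+z_a$, so the remaining equations are
exactly Eqs.~(\ref{link}) for the word $w''$. The factor $\Theta$ splits into a
product over $w'$ and $w''$. So does the form, since
\[
\bigwedge_a(\dl u_a\wedge\dl z_a)=\dl\hat u_1\wedge\dl\epsilon\wedge
\bigwedge_{1<a\le r}(\dl\hat u_a\wedge\dl\hat z_a)\wedge
\bigwedge_{a>r}(\dl u_a\wedge\dl z_a).
\]

Thus, at fixed $\rho,\rb$, the divisor $\Delta_r$ together with its map to
$\cY$ and its residue form is a product. The first factor is the divisor
$\Delta_r$ of the word $w'$ alone. The second is the whole space $\cX$ of the
word $w''$, whose map is dominant. Hence $\Delta_r$ dominates a component $E$
of $n\cdot k_{w'}=0$ for the word $w$ if and only if it does so for $w'$.

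If it does not, neither $g_w$ nor $g_{w'}$ has a pole on $E$, by Lemma
\ref{where}. If it does, it is the only divisor contributing to either residue.
By (A), the residue of $g_w$ on $E$ is then that of $g_{w'}$ multiplied by the
push-forward of the second factor, which is $g_{w''}$. In both cases
$g_w-g_{w'}g_{w''}$ has no pole on $E$. This is Eq.~(\ref{c2}).

{\it Eq.~(\ref{c1}).} Take $r=L$. By (A), the restriction of $P_w$ to a
component of $C_w$ is a linear combination, with bosonic coefficients, of the
values of $\Theta$ at solutions of (\ref{bdry}). Contracting (\ref{bdry}) with
$\rho$ and $\rb$ gives $\ab{\rho i}=\sum_jc_{ij}\ab{\rho j}$ and
$[\rb j]=-\sum_ic_{ij}[\rb i]$. Consequently
\[
\sum_a\ab{\rho a}\eta_{as}=\sum_j\ab{\rho j}\zeta_{js},\qquad
\sum_a[\rb a]\frac{\partial\zeta_{jt}}{\partial\eta_{as}}=0 .
\]
Both operators in (\ref{c1}) therefore annihilate $\Theta$.

Eq.~(\ref{c3}) was checked in Section 3. Summing over $H$ and applying Lemmas
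\ref{suff} and \ref{uniq} completes the proof.
\end{proof}

\section{Form-factors of the connection}

By Eq.~(\ref{lax}), the connection is bilinear in the coefficients of $g^{-1}$
and $g$. It can nevertheless be written as a single sum.

\begin{theorem}\label{T2}
Let $X$ be $D_s$, $\bar D^s$ or $\partial$, with $X_a$ as in Eq.~(\ref{Xa}).
The coefficient of $\hat S_{1\ldots L}$ in $A_s$, $\bar A^s$ or $A$,
respectively, is
\begin{equation}\label{conn}
\boxed{\ \sum_{a=1}^LX_a\av{\frac1{\sigma_a\,z_2z_3\cdots z_L}}\ }
\end{equation}
\end{theorem}

\begin{proof}
First, the connection takes values in the Lie algebra generated by the $T_a$.
Indeed, its term containing a given set of at least two particles solves the
linearized equations with a source made of commutators of lower terms. By
induction and Lemma \ref{uniq}, its projection to the quotient by the Lie
algebra is zero.

Next apply the coproduct $T_a\mapsto T_a\otimes1+1\otimes T_a$ to $g$. Both the
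image and $g\otimes g$ solve $\partial G=G(A\otimes1+1\otimes A)$ and have
constant term $1$. They coincide, because $n\cdot k_B\ne0$. As in \cite{Ree},
this means that for disjoint words
\begin{equation}\label{sh}
g_{w'}g_{w''}=\sum_{w\in{\rm Sh}(w',w'')}g_w,\qquad
(g^{-1})_{1\ldots r}=(-1)^rg_{r\ldots1},
\end{equation}
where ${\rm Sh}$ denotes the set of shuffles.

Let $\PT_w$ be the factor $1/(z_1\cdots z_L)$ formed in the order $w$, with
$\PT_\emptyset=1$. It obeys the same shuffle relation. This follows by induction
from
\[
\frac1{\sigma_a\sigma_b}=\frac1{\sigma_a(\sigma_b-\sigma_a)}
 +\frac1{\sigma_b(\sigma_a-\sigma_b)},
\]
applied to the first letters of the two words. Since (\ref{avg}) is independent
of the ordering, Eqs.~(\ref{main}) and (\ref{sh}) give
$g_{w'}g_{w''}=\langle\!\langle\PT_{w'}\PT_{w''}\rangle\!\rangle$.

For $a>r$ the operator $X_a$ commutes with $g_{r\ldots1}$. The coefficient of
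$\hat S_{1\ldots L}$ in $g^{-1}Xg$ is therefore
\[
\sum_{r=0}^{L-1}(-1)^rg_{r\ldots1}\sum_{a>r}X_a\,g_{r+1\ldots L}
=\sum_aX_a\av{\sum_{r<a}(-1)^r\,\PT_{r\ldots1}\,\PT_{r+1\ldots L}} .
\]
The term $r=0$ of the inner sum is $1/(\sigma_1z_2\cdots z_L)$. For $r\ge1$,
\[
(-1)^r\,\PT_{r\ldots1}\,\PT_{r+1\ldots L}
=\Big(\frac1{\sigma_{r+1}}-\frac1{\sigma_r}\Big)\frac1{z_2\cdots z_L}.
\]
The sum telescopes to (\ref{conn}).
\end{proof}

Eq.~(\ref{conn}) is an identity between rational functions, derived at generic
momenta. Its continuation covers all non-resonant momenta, namely those with
$k_B^2\neq0$ for $|B|\ge2$ and $m\cdot k_B\ne0$ for all nonempty $B$. At such a
point the finite linear system determining each term of the connection is
injective, by Lemma \ref{uniq}, and its source is regular by induction. So the
sum (\ref{conn}) is regular there and still solves the field equations.

To pass to non-supersymmetric Yang--Mills theory, let $H$ be the set of
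negative helicity gluons. Put $\theta=\bar\theta=0$ and $\chi_i=0$, and take the
coefficient of $\prod_j\chi_j^3\beta_j$. This replaces $\Theta$ by $1$. With
only gluons in the plane waves, the fermions and scalars are not sourced. The
color-ordered current in the light-cone gauge, for arbitrary helicities, is
therefore
\begin{equation}\label{glue}
n^{\alpha\ald}A_{\alpha\ald}(1,\ldots,L)=
\sum_{\text{solutions of (\ref{se})}}
\frac1{J\,u_1\cdots u_L}\;
\frac{\sum_a(n\cdot k_a)/\sigma_a}
     {(\sigma_2-\sigma_1)\cdots(\sigma_L-\sigma_{L-1})}.
\end{equation}
The polarizations are $q\lb_i/\ab{iq}$ and $\la_j\qb/[j\qb]$. The right-hand
side is linear in $n$, so four generic null directions determine the whole
vector.

The function $g$ itself has a gauge invariant meaning. By $\partial g=gA$, it is
the Wilson line along the null ray with direction $n$ ending at $x$. The
product $g(n)g(m)^{-1}$ is gauge invariant, and in our gauge it equals $g(n)$.
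Thus Eq.~(\ref{main}) gives all tree form-factors of a cusp formed by two null
Wilson lines. With $\Theta$ replaced by $1$, these are the eikonal factors
\cite{BG2} for $L$ soft gluons emitted between two hard partons with
directions $n$ and $m$.

Finally, we return to the determinant proposed at the end of \cite{S},
\[
P_{1\ldots L}=\det\begin{pmatrix}
P_1&Q_{12}&Q_{123}&\cdots&Q_{1\ldots L}\\
n\cdot k_1&P_2&Q_{23}&\cdots&Q_{2\ldots L}\\
0&n\cdot k_{12}&P_3&\cdots&Q_{3\ldots L}\\
\vdots&\ddots&\ddots&\ddots&\vdots\\
0&\cdots&0&n\cdot k_{1\ldots L-1}&P_L
\end{pmatrix},
\]
in which the polynomials $Q$ of bidegree $(1,1)$ were left unknown. Let $A_w$ be
the coefficient of $\hat S_w$ in $A$, so that $A_a=P_a$. The equation
$\partial g=gA$ reads
\[
P_{1\ldots L}=\sum_{r=0}^{L-1}P_{1\ldots r}\,A_{r+1\ldots L}
 \prod_{l=r+1}^{L-1}n\cdot k_{1\ldots l},\qquad P_\emptyset=1 .
\]
This is the expansion of the determinant along its last column, provided
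$Q_w=(-1)^{|w|-1}A_w$. By Theorem \ref{T2}, the missing entries are
\[
Q_{1\ldots L}=(-1)^{L-1}\av{\frac1{z_2\cdots z_L}
 \sum_a\frac{n\cdot k_a}{\sigma_a}} .
\]

\end{document}
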